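\documentclass[a4paper,11pt]{article}
\usepackage[margin=3.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ps}{\mathcal{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\KP}{\mathsf{KP}}
\newcommand{\GR}{\mathsf{GR}}
\newcommand{\Hull}{\mathsf{Hull}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\pr}{\mathrm{par}}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\bP}{\mathbf{\Pi}}
\newcommand{\bD}{\mathbf{\Delta}}
\newcommand{\res}{{\upharpoonright}}
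\newcommand\blfootnote[1]{\begingroup\renewcommand\thefootnote{}\footnote{#1}\addtocounter{footnote}{-1}\endgroup}

\begin{document}
\title{The Limits of Unravelling:\\ A Converse to Martin's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, level by level, how large the trees in Martin's proof of Borel determinacy have to be. If $V=L$, or more generally if $V=L[B]$ with $B\subseteq\omega_1$, then a set of reals is Borel if and only if all its continuous preimages can be unravelled, and it is $\bD^0_{1+\alpha}$ if and only if they can be unravelled on trees of size $\beth_\alpha$. In contrast, after a supercompact cardinal is collapsed to $\omega_2$, every game on the integers which can be unravelled at all can be unravelled on a tree of size $\aleph_2$. We deduce that Borel determinacy does not imply the unravelling theorem over higher-order arithmetic, and that projective determinacy does not imply that coanalytic sets can be unravelled.
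\blfootnote{MSC (2020): 03E60 (Primary), 03E15, 03E35, 03E45, 03B30.}
\blfootnote{Keywords: Borel determinacy, unravelling, power set axiom, constructibility, game reflection.}
\end{abstract}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In a Gale--Stewart game, Players $\I$ and $\II$ take turns choosing integers, and Player $\I$ wins when the resulting sequence falls in a prescribed payoff set. Martin \cite{Ma75} proved that one of them has a winning strategy whenever the payoff set is Borel. His method, in the form given in \cite{Ma85}, is to \emph{unravel} the game. The tree of positions is replaced by a larger one, called a \emph{covering}, on which the payoff set becomes clopen and from which strategies can be translated back (see \S\ref{SecPrelim}). Each level of the Borel hierarchy costs one power set.

\begin{theorem}[Martin]\label{ThmMartin}
Let $\alpha<\omega_1$. Every $\bD^0_{1+\alpha}$ subset of $\N^\N$ is unravelled by a covering of size at most $\beth_\alpha$.
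\end{theorem}

Friedman \cite{Fr71} showed that no proof of Borel determinacy can avoid iterated power sets. The number required has since been studied by Martin \cite{MaBook}, Montalb\'an and Shore \cite{MS}, and Hachtman \cite{Ha}. Aguilera and Kouptchinsky \cite{AK} combined unravelling with a Friedman-style game to obtain the following bounds. Here $\KP^\gamma$ is Kripke--Platek set theory with the assertions that $\gamma$ is wellordered and that $\Ps^\gamma(\N)$ exists.

\begin{theorem}[Aguilera and Kouptchinsky]\label{ThmAK}
Let $1\le n<\omega$ and $1\le\gamma<\omega_1^{\mathsf{CK}}$. Determinacy for $n$-fold differences of $\Sigma^0_{1+\gamma+2}$ sets is
\begin{enumerate}
\item provable in $\KP^\gamma+\Sigma_n$-\textsc{separation}; but
\item not provable in $\KP^\gamma+\Sigma_n$-\textsc{collection} $+\ \Delta_n$-\textsc{separation}.
\end{enumerate}
\end{theorem}

Such results are often taken to explain why Martin's trees grow, but they concern provability only. Borel determinacy is a statement about reals, and what one extracts from it is a countable model which believes that $\Ps^\gamma(\N)$ exists. This leaves open whether large sets are needed for the \emph{conclusion} of Theorem~\ref{ThmMartin} or only for its \emph{proof}. For instance, $V_{\omega+\omega}$ is a model of Zermelo set theory in which all Borel games are determined. Can they all be unravelled there? Schweber \cite{Sc} has asked in this spirit whether, over a weak base theory, the determinacy of Borel sets implies that they can be unravelled. One may also ask whether anything but a Borel set can be unravelled. Neeman \cite{Ne00,Ne06} unravelled the $\bP^1_1$ sets from large cardinals, so the answer depends on the ambient set theory. We know of no earlier result giving lower bounds, along the Borel hierarchy, for the size of an arbitrary unravelling.

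We answer these questions. To a set $A\subseteq2^\N$ we attach the game on integers in which Player $\I$ wins if the parities of her moves form an element of $A$:
\[
\hat A=\{x\in\N^\N : \langle x(2n)\bmod 2 : n\in\N\rangle\in A\}.
\]
This is a continuous preimage of $A$. Some normal form of this kind is needed for a converse to Theorem~\ref{ThmMartin}; see Remark~\ref{RemNormal}. Our main result is that in $L$ the Borel rank of a set is exactly the number of power sets required to unravel it.

\begin{theorem}\label{ThmMain}
Suppose that $V=L[B]$ for some $B\subseteq\omega_1$, and let $A\subseteq2^\N$. Then,
\begin{enumerate}
\item $\hat A$ can be unravelled if and only if $A$ is Borel; and
\item if $\alpha$ is least such that $A\in\bD^0_{1+\alpha}$, then the least size of a covering which unravels $\hat A$ is $\beth_\alpha$.
\end{enumerate}
\end{theorem}

In view of Friedman's theorem, one might expect the second part to be provable in $\ZFC$. Our second result shows that it is not, if a supercompact cardinal is consistent. The growth of the trees can stop at the second step.

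\begin{theorem}\label{ThmSmall}
Let $\kappa$ be supercompact and let $G\subseteq\Col(\omega_1,{<}\kappa)$ be generic. Then, in $V[G]$,
\begin{enumerate}
\item every subset of $\N^\N$ which can be unravelled, and in particular every Borel set, is unravelled by a covering of size at most $\aleph_2$; but
\item no covering of size at most $\aleph_1$ unravels $\hat A$ unless $A\in\bD^0_2$.
\end{enumerate}
\end{theorem}

Figure~\ref{FigSizes} compares the two situations.

\begin{figure}[h]
\centering
\begin{tabular}{lcc}
\toprule
Least $\alpha$ with $A\in\bD^0_{1+\alpha}$ & $V=L[B]$ & The model of Theorem~\ref{ThmSmall}\\
\midrule
$\alpha\le 2$ & $\aleph_\alpha$ & $\aleph_\alpha$\\
$2<\alpha<\omega_1$ & $\aleph_\alpha$ & $\aleph_2$\\
$A$ is not Borel & no covering & $\aleph_2$, or no covering\\
\bottomrule
\end{tabular}
\caption{The least size of a covering which unravels $\hat A$.}\label{FigSizes}
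\end{figure}

These theorems separate unravelling from determinacy. Below, $\ZFC^-$ is $\ZFC$ with \textsc{collection} and without \textsc{power set}.

\begin{corollary}\label{CorIntro}\leavevmode
\begin{enumerate}
\item Let $1\le\gamma<\omega_1^{\mathsf{CK}}$. The theory $\ZFC^-+{}$``$\Ps^\gamma(\N)$ exists'' $+$ Borel determinacy does not prove that every $\bP^0_{1+\gamma}$ set can be unravelled.
\item If a supercompact cardinal is consistent, then $\ZFC$ does not decide whether $V_{\omega+\omega}\models$ ``every Borel set can be unravelled.''
\item If $\ZFC+{}$projective determinacy is consistent, then it does not prove that every $\bP^1_1$ set can be unravelled.
\end{enumerate}
\end{corollary}

Theorem~\ref{ThmMain} is proved in \S\ref{SecLower}. The main step shows that a covering continues to compute the outcomes of suitable games correctly after it has been made countable by forcing. We then regard the covering as a protocol by which the players test two elements of $\Ps^{\alpha+1}(\N)$ for equality, and we count its positions by the fooling set method of communication complexity \cite{KN}. We also borrow pointwise definable models from Friedman's game and from Jensen's proof of $\Diamond^+$, infinitary Borel codes from Stern \cite{St}, and the coding of iterated sets of reals from Friedman and Stanley \cite{FS}. In \S\ref{SecUpper} we prove Theorem~\ref{ThmSmall}, using K\"onig's game reflection principle \cite{Ko}. In \S\ref{SecHOA} we prove Corollary~\ref{CorIntro} and show that the unravelling step behind Theorem~\ref{ThmAK} cannot be improved in $\ZFC$.

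\section{Preliminaries}\label{SecPrelim}

We work in $\ZFC$. Our references for descriptive set theory and for forcing are \cite{Ke} and \cite{Je}.

\subsection{Games and coverings}

Trees on which games are played are nonempty and pruned. The set $[U]$ of branches of $U$ carries the topology generated by finite initial segments, and $U_r$ is the tree of positions comparable with $r$. Player $\I$ moves at positions of even length. The letters $P$ and $Q$ always denote the two players, in one order or the other.

We identify a strategy $\Sigma$ with the tree of positions consistent with it, and we write $\Sigma\res n$ for the set of its positions of length at most $n$. A player \emph{can force} $Z$ in $U$ if he or she has a strategy $\Sigma$ with $[\Sigma]\subseteq Z$. We put $T=\N^{<\N}$. For $x\in\N^\N$, we let $\pr(x)\in2^\N$ be the sequence of parities of $x$, and we let $x_\I$ and $x_\II$ be the sequences of moves of the two players. Thus $x\in\hat A$ if and only if $\pr(x)_\I\in A$.

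We use the same notion of covering as \cite[\S20.C]{Ke} and \cite[\S4]{AK}.

\begin{definition}[Covering]\label{DefCover}
A \emph{covering} of a tree $S$ is a triple $(U,\pi,\phi)$ with the following properties.
\begin{enumerate}
\item $U$ is a tree and $\pi\colon U\to S$ is monotone and preserves lengths. It induces a continuous map $\pi\colon[U]\to[S]$, and we write $\pi[\Sigma]$ for $\{\pi(u):u\in[\Sigma]\}$.
\item $\phi$ sends strategies in $U$ to strategies for the same player in $S$.
\item (\emph{Locality}) $\phi(\Sigma)\res n$ depends only on $\Sigma\res n$.
\item (\emph{Lifting}) $[\phi(\Sigma)]\subseteq\pi[\Sigma]$.
\end{enumerate}
Its \emph{size} is $|U|$. It is a \emph{$k$-covering} if $U$ and $S$ agree up to length $2k$ and $\pi$ is the identity there. The \emph{lift} of $X\subseteq[S]$ is $\pi^{-1}(X)$, and the covering \emph{unravels} $X$ if the lift is clopen.
\end{definition}

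Coverings can be composed. We say that $r\in U$ \emph{accepts} $X$ if $[U_r]\subseteq\pi^{-1}(X)$, that it \emph{rejects} $X$ if $[U_r]\cap\pi^{-1}(X)=\emptyset$, and that it \emph{decides} $X$ in either case. Thus $X$ is unravelled exactly when every branch passes through a position which decides $X$.

Theorem~\ref{ThmMartin} is a case of the following lemma (see \cite[Chapter 2]{MaBook}). We verify the size bound in Appendix~\ref{AppMartin}.

\begin{lemma}[Martin]\label{LemSize}
Let $\alpha<\omega_1$, let $k<\omega$, and let $S$ be a tree of size $\mu$. Every countable subfamily of $\bigcup_{\beta<\alpha}\bP^0_{1+\beta}$ is unravelled by a single $k$-covering of $S$ of size at most $\beth_\alpha(\mu)$. The same holds for every $\bD^0_{1+\alpha}$ set.
\end{lemma}

\begin{remark}\label{RemNormal}
A payoff set can be unravelled for trivial reasons. Let $X$ be an arbitrary set of plays in which Player $\II$ plays only zeros. Have Player $\I$ declare, with her first move, the sequence $y$ she will play as long as he plays zeros. This gives a covering. Indeed, a strategy for $\II$ is translated by playing zeros until it calls for a nonzero move against some $y$ extending her moves so far, and following it against the least such $y$ from then on. The lift of $X$ is closed, so $X$ can be unravelled by Lemma~\ref{LemSize}.
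\end{remark}

\subsection{Infinitary Borel codes}

A \emph{code} is an expression built from the formulas ``$x(n)=m$'' by negations and by conjunctions and disjunctions of any set size. We write $[\psi]$ for the set of reals satisfying $\psi$, in whichever model we are working.

Let $\lambda\ge2^{\aleph_0}$, let $\PP=\Col(\omega,\lambda)$, and let $G\subseteq\PP$ be generic. Every code in $H_{\lambda^+}$ becomes a Borel code in $V[G]$. Since $\PP$ is homogeneous, a statement with parameters in $V$ holds in $V[G]$ if and only if it is forced by the trivial condition.

For a countable $N\prec H_\theta$, we write $\bar N$ for its transitive collapse and $\bar a$ for the image of $a\in N$. If $\psi\in N$ is a code, then $\bar\psi$ is a Borel code. For example, if $Y\in N$ is a set of reals and $\psi$ is $\bigvee_{y\in Y}\bigwedge_n x(n)=y(n)$, then $\psi$ defines the ground model set $Y$ in $V[G]$, and $[\bar\psi]=Y\cap N$.

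A filter $g\subseteq\PP\cap N$ is \emph{$N$-generic} if it meets every dense open subset of $\PP$ in $N$. If $\dot\Sigma\in N$ names a strategy in a tree $U\in N$, we put
\[
\dot\Sigma^g=\{r\in U\cap N:\exists p\in g\ \ p\Vdash r\in\dot\Sigma\}.
\]
This is a strategy in the countable tree $U\cap N$.

\begin{lemma}\label{LemTransfer}
Let $|U|\le\lambda$, let $\pi\colon U\to T$ be monotone and length-preserving, and let $\psi\in H_{\lambda^+}$ be a code. Suppose that $\Vdash\pi[\dot\Sigma]\subseteq[\psi]$. If $\theta$ is a sufficiently large regular cardinal, $N\prec H_\theta$ is countable and contains these objects, and $g$ is $N$-generic, then $\pi[\dot\Sigma^g]\subseteq[\bar\psi]$.
\end{lemma}
\begin{proof}
Let $\bar g$ be the pointwise image of $g$ under the collapse. Then $\bar N[\bar g]$ is a transitive model of $\ZFC^-$ in which $\bar U$ is countable and $\bar\psi$ is a Borel code. The pointwise image of $\dot\Sigma^g$ belongs to this model, and there all its branches are sent by $\bar\pi$ into $[\bar\psi]$. This is a $\Pi^1_1$ statement about a real of the model, so it holds in $V$ by Mostowski's absoluteness theorem.
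\end{proof}

\subsection{Countable hulls}

Let $\theta>2^{\aleph_0}$ be regular and let $N\prec H_\theta$ be countable. If $r$ belongs to some element of $N$, then
\[
N[r]=\{f(r): f\in N\text{ is a function and } r\in\mathrm{dom}(f)\}
\]
is the least elementary submodel of $H_\theta$ containing $N\cup\{r\}$. Since $\bar N\in H_{\omega_1}\in N$, we may put $N^+=N[\bar N]$. This model contains $\bar N$ and all its elements.

\begin{definition}\label{DefHull}
For an infinite cardinal $\kappa$, the principle $\Hull(\kappa)$ says the following. For every regular $\theta>\kappa+2^{\aleph_0}$ and every $a\in H_\theta$, there is a countable $N\prec H_\theta$ with $a,\kappa\in N$ such that $\bar N\in N[\xi]$ for every $\xi\in\kappa\setminus N$.
\end{definition}

For such an $N$, any elementary submodel of $H_\theta$ which extends $N$ and contains a new ordinal below $\kappa$ includes all of $N^+$.

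\begin{lemma}\label{LemHull}\leavevmode
\begin{enumerate}
\item $\Diamond$ implies $\Hull(\omega_1)$.
\item If $V=L[B]$ with $B\subseteq\omega_1$, then $\Hull(\kappa)$ holds for every $\kappa$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\vec D$ be a $\Diamond$-sequence guessing subsets of $\omega_1\times\omega_1$. Take $M\prec H_\theta$ of size $\aleph_1$ including $\omega_1\cup\{a,\vec D\}$, and a bijection $h\colon\omega_1\to M$. Let $E=\{(\eta,\zeta):h(\eta)\in h(\zeta)\}$. For a club of $\beta$, the set $N=h[\beta]$ is elementary in $H_\theta$, contains $a$ and $\vec D$, and satisfies $N\cap\omega_1=\beta$. Choose such a $\beta$ with $D_\beta=E\cap(\beta\times\beta)$. If $\xi\in\omega_1\setminus N$, then $\beta\in N[\xi]$. Hence $N[\xi]$ contains $\bar N$, the transitive collapse of $(\beta,D_\beta)$.

(2) Recall that $L[B]$ satisfies $\mathsf{GCH}$ and that $H_\mu=L_\mu[B]$ for cardinals $\mu\ge\omega_2$. Suppose that the principle fails at $\theta$, and let $(\kappa,a)$ be the least counterexample in the canonical wellorder. Let $M\prec H_{\theta^+}$ consist of the elements definable in $H_{\theta^+}$ from the parameter $B$. Then $\theta,\kappa,a\in M$. Put $\beta=M\cap\omega_1$ and $b=B\cap\beta$. By condensation, $\bar M=L_\gamma[b]$ for some $\gamma$.

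Call $\delta$ \emph{good} if $L_\delta[b]$ contains $\beta$ and $b$ and satisfies $\ZFC^-+{}$``$\beta$ is uncountable.'' Then $\gamma$ is good. No $\delta>\gamma$ is good: the model $L_\delta[b]$ would see that every element of $L_\gamma[b]$ is definable there from $b$, and hence that $\beta$ is countable. So $\gamma$ is the largest good ordinal.

We claim that $\bar M\in M'$ whenever $M\subsetneq M'\prec H_{\theta^+}$ and $M'$ is countable. If $M'\cap\omega_1=\beta$, then $\bar M'=L_\delta[b]$ for a good $\delta\ge\gamma$, so $\bar M'=\bar M$. Every element of $M'$ is then definable from $B$, contrary to $M'\ne M$. Therefore $\beta\in M'$. It follows that $b$, $\gamma$ and $\bar M$ belong to $M'$, as claimed.

Now let $N=M\cap H_\theta\prec H_\theta$ and let $\xi\in\kappa\setminus N$. By the claim, $\bar M\in M[\xi]$. Since $\bar N\in\bar M$ and $\bar M$ is countable, $\bar N\in M[\xi]$. So $\bar N=f(\xi)$ for some $f\in M$, and we may take $f\colon\kappa\to H_{\omega_1}$. Then $f\in N$, whence $\bar N\in N[\xi]$. This contradicts the choice of $(\kappa,a)$.
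\end{proof}

\section{Lower Bounds on the Size of Unravellings}\label{SecLower}

We shall prove the following local form of Theorem~\ref{ThmMain}.

\begin{theorem}\label{ThmLocal}
Assume $\Hull(\kappa)$. Let $A\subseteq2^\N$, and let $(U,\pi,\phi)$ be a covering of $T$ of size at most $\kappa$ which unravels $\hat A$. Then,
\begin{enumerate}
\item $A$ is Borel; and
\item if $\alpha<\omega_1$ and $A\notin\bD^0_{1+\alpha}$, then $|U|\ge\beth_{\alpha+1}$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{ThmMain} from Theorem~\ref{ThmLocal}]
By Lemma~\ref{LemHull}, Theorem~\ref{ThmLocal} applies to every covering of $T$. So if $\hat A$ can be unravelled, then $A$ is Borel. Let $\alpha$ be least with $A\in\bD^0_{1+\alpha}$. Any covering which unravels $\hat A$ is infinite and has size at least $\beth_{\beta+1}$ for every $\beta<\alpha$, so it has size at least $\beth_\alpha$. Theorem~\ref{ThmMartin} provides one of that size.
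\end{proof}

For the rest of the section we fix $\kappa$, $A$ and $(U,\pi,\phi)$ as in Theorem~\ref{ThmLocal}. Renaming the moves, we assume that $U$ is a tree on $\kappa$. Let $\lambda=\kappa+\beth_{\omega_1}$, let $\PP=\Col(\omega,\lambda)$, and let $G\subseteq\PP$ be generic. We also fix a Bernstein partition
\[
\N^\N=Y_\I\sqcup Y_\II,
\]
so that both pieces meet every nonempty perfect set. In $V[G]$, the symbols $U$, $Y_\I$ and $Y_\II$ denote these same ground model sets, which have become countable.

\subsection{Confining lifts to a countable hull}

The lifting property says nothing about where a lift is to be found. Our first lemma produces a situation in which it must lie inside a given countable model $N$. The idea is to have $Q$ avoid every real of $Y_P$ in the hull generated by the play, while $P$ steers the projected play to a real of $Y_P\cap N^+$. A lift which left $N$ would generate that real.

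\begin{lemma}\label{LemConfine}
Let $\dot\Sigma$ be a name for a strategy for $Q$ in $U$ such that $\Vdash\pi[\dot\Sigma]\cap Y_P=\emptyset$, and let $a$ be any set. For all sufficiently large regular $\theta$, there is a countable $N\prec H_\theta$ which contains $a$, $\dot\Sigma$, $U$, $\pi$, $\PP$ and $Y_P$ and has the following property. For every strategy $\sigma\in N^+$ for $P$ in $2^{<\N}$, there are an $N$-generic filter $g$ and a branch $u\in[\dot\Sigma^g]\subseteq[U\cap N]$ such that
\[
\pr(\pi(u))\in[\sigma]\qquad\text{and}\qquad\pi(u)\notin N.
\]
\end{lemma}
\begin{proof}
Fix a wellorder of $\PP$. Let $\F$ be the set of all functions from $U$ to the dense open subsets of $\PP$. For $e\in\F^\N$, we define a strategy $\Sigma_e\in V$ for $Q$ in $U$, together with conditions $q^e_r$ for $r\in\Sigma_e$. We start with $\emptyset\in\Sigma_e$. Given $r\in\Sigma_e$ of length $n$, let $q^e_r$ be the least condition $q$ such that
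\begin{enumerate}
\item[(a)] $q\le q^e_{r\res(n-1)}$, if $n>0$;
\item[(b)] $q\in e(i)(r\res j)$ for all $i<n$ and $j\le n$;
\item[(c)] if $Q$ is to move at $r$, then $q$ decides which successor of $r$ lies in $\dot\Sigma$.
\end{enumerate}
If $Q$ is to move at $r$, we put that successor into $\Sigma_e$. Otherwise we put in all successors of $r$. Inductively, $q^e_r$ forces $r$ and the successors we have put in to lie in $\dot\Sigma$, so (c) can always be met.

The condition $q^e_r$ is a function of $r$ and $e\res|r|$, and $\Sigma_e\res n$ is a function of $e\res n$. By locality, there is therefore a function $\Phi$ on $\F^{<\N}$ such that
\[
\phi(\Sigma_e)\res n=\Phi(e\res n)\qquad\text{for all $e$ and $n$.}
\]
Let $N\prec H_\theta$ be given by $\Hull(\kappa)$, and let it contain the objects in the statement, the set $\F$, and the functions just described. Since $\bar\F$ is a countable set in $N^+$, there is a surjection $d\colon\N\to\bar\F$ in $N^+$. Let $e\colon\N\to\F\cap N$ be the corresponding surjection, and put $\tau=\phi(\Sigma_e)$. Each $\Phi(e\res n)$ is a subset of $T$ belonging to $N$, so it is fixed by the collapse. Hence
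\begin{equation}\label{EqTau}
\tau=\bigcup_n\bar\Phi(d\res n)\in N^+.
\end{equation}

Let $\sigma\in N^+$ be a strategy for $P$ in $2^{<\N}$. It prescribes only the parities of the moves of $P$, so
\[
K=\{x\in[\tau]:\pr(x)\in[\sigma]\}
\]
is a nonempty perfect set. Thus $K$ meets $Y_P$. Both sets belong to $N^+$, so there is some $x\in K\cap Y_P\cap N^+$. By the lifting property, there is $u\in[\Sigma_e]$ with $\pi(u)=x$.

Let $N'=\bigcup_nN[u\res n]\prec H_\theta$. The conditions $q^e_{u\res n}$ belong to $N'$ and generate a filter $g$ on $\PP\cap N'$. Every dense open set in $N'$ has the form $f(u\res j)$ with $f\in\F\cap N$, so $g$ is $N'$-generic by (b). Moreover $u\in[\dot\Sigma^g]$, where $\dot\Sigma^g$ is computed with respect to $N'$. We apply Lemma~\ref{LemTransfer} to $N'$ and the code for the complement of $Y_P$, and obtain $x\notin Y_P\cap N'$. Since $x\in Y_P$, we conclude that $x\notin N'$.

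If some move $u(n)$ were outside $N$, then $N'$ would include $N^+$ by the choice of $N$, and so it would contain $x$. Therefore all moves of $u$ belong to $N$, and $N'=N$. Thus $g$ and $u$ are as required.
\end{proof}

Equation~\eqref{EqTau} is the only place in this section where locality is used.

We can now show that the players keep their powers in $U$ after the collapse, up to an exceptional set of ground model reals. Given a code $\psi\in H_{\lambda^+}$ for a subset of $2^\N$, define in $V[G]$
\[
D_P(\psi)=\bigl\{u\in[U]:\pi(u)\in Y_P,\ \text{ or }\ \pi(u)\notin V\text{ and }\pr(\pi(u))\in[\psi]\bigr\}.
\]
The exceptional sets of the two players are disjoint, so
\begin{equation}\label{EqMeet}
u\in D_\I(\psi)\cap D_\II(\chi)\quad\Longrightarrow\quad\pr(\pi(u))\in[\psi]\cap[\chi].
\end{equation}

\begin{lemma}\label{LemCorrect}
Suppose that in $V[G]$ Player $P$ can force $[\psi]$ in $2^{<\N}$. Then in $V[G]$ Player $P$ can force $D_P(\psi)$ in $U$.
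\end{lemma}
\begin{proof}
Suppose not. In $V[G]$, the tree $U$ is countable and $D_P(\psi)$ is Borel, so $Q$ can force its complement by Borel determinacy. By homogeneity, there is a name $\dot\Sigma$ for a strategy for $Q$ such that, forced by the trivial condition, every $x\in\pi[\dot\Sigma]$ satisfies
\begin{equation}\label{EqWrong}
x\notin Y_P,\qquad\text{and}\qquad x\in V\ \text{ or }\ \pr(x)\notin[\psi].
\end{equation}
There is also a name $\dot\sigma$ for a strategy for $P$ in $2^{<\N}$ with $\Vdash[\dot\sigma]\subseteq[\psi]$.

Take $N$ as in Lemma~\ref{LemConfine}, with $\dot\sigma,\psi\in N$. The model $N^+$ contains an $\bar N$-generic filter on $\bar\PP$. Let $h$ be the corresponding $N$-generic filter, and let $\sigma=\dot\sigma^h$. This is the interpretation of the collapsed name by a filter in $N^+$, so $\sigma\in N^+$. By Lemma~\ref{LemTransfer}, $[\sigma]\subseteq[\bar\psi]$.

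Lemma~\ref{LemConfine} now gives $g$ and $u\in[\dot\Sigma^g]$ such that $x=\pi(u)$ satisfies $x\notin N$ and $\pr(x)\in[\bar\psi]$. On the other hand, \eqref{EqWrong} is expressed by a code in $N\cap H_{\lambda^+}$. Applying Lemma~\ref{LemTransfer} to that code, we get $x\in N$ or $\pr(x)\notin[\bar\psi]$. This is a contradiction.
\end{proof}

\subsection{Only Borel sets can be unravelled}

\begin{proof}[Proof of Theorem~\ref{ThmLocal}(1)]
Apply Lemma~\ref{LemCorrect} to Player $\II$ and a code for the whole space. We obtain a name $\dot\Sigma$ for a strategy for $\II$ with $\Vdash\pi[\dot\Sigma]\cap Y_\I=\emptyset$. Take $N$ as in Lemma~\ref{LemConfine}, and let
\[
R=\{\pr(\pi(u))_\I:u\in[U\cap N]\}.
\]
This set is definable from $\bar U$ and $\bar\pi$, so $R\in N^+$.

We claim that $R=2^\N$. Otherwise, there is $y\in N^+\cap(2^\N\setminus R)$. Let $\sigma\in N^+$ be the strategy for $\I$ which plays $y$ regardless of the moves of $\II$. Lemma~\ref{LemConfine} gives $u\in[U\cap N]$ with $\pr(\pi(u))_\I=y$, which is impossible.

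Thus $u\mapsto\pr(\pi(u))_\I$ maps the Polish space $[U\cap N]$ continuously onto $2^\N$. The preimage of $A$ under this map is $\pi^{-1}(\hat A)\cap[U\cap N]$, which is clopen. So $A$ and its complement are both analytic, and $A$ is Borel by Suslin's theorem.
\end{proof}

\subsection{Counting the positions of a covering}

For the second part, we need $\beth_{\alpha+1}$ objects which can be told apart in $V[G]$ by $\bP^0_{1+\alpha}$ tests. In the next lemma, $\eta^\alpha_y$ says that a real is a complete description of $y$, and $\psi^\alpha_y$ says that it contains nothing which contradicts $y$.

\begin{lemma}\label{LemCodes}
For each $\alpha<\omega_1$, there are in $V$ a set $X_\alpha$ of size $\beth_{\alpha+1}$ and codes $\eta^\alpha_y,\psi^\alpha_y\in H_{\lambda^+}$, for $y\in X_\alpha$, such that the following hold in $V[G]$:
\begin{enumerate}
\item $[\psi^\alpha_y]$ is a $\bP^0_{1+\alpha}$ subset of $2^\N$;
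\item $\emptyset\ne[\eta^\alpha_y]\subseteq[\psi^\alpha_y]$;
\item $[\eta^\alpha_y]\cap[\psi^\alpha_{y'}]=\emptyset$ whenever $y\ne y'$.
\end{enumerate}
\end{lemma}
\begin{proof}
We proceed by induction on $\alpha$. Let $X_0=2^\N$, and let both codes define $\{y\}$.

Suppose that $\alpha>0$. The set $W=\{(\beta,z):\beta<\alpha,\ z\in X_\beta\}$ has size $\beth_\alpha$. Let $X_\alpha$ be the set of functions from $W$ to $2$. Fix a map $n\mapsto\beta_n$ from $\N$ onto $\alpha$ with infinite fibres, and view each $w\in2^\N$ as a sequence of pairs $(b_n,w_n)\in2\times2^\N$. The code $\psi^\alpha_y$ says:
\begin{quote}
for all $n$ and all $z\in X_{\beta_n}$, if $w_n\in[\psi^{\beta_n}_z]$, then $b_n=y(\beta_n,z)$.
\end{quote}
The code $\eta^\alpha_y$ says:
\begin{quote}
for every $n$ there is $z\in X_{\beta_n}$ with $w_n\in[\eta^{\beta_n}_z]$ and $b_n=y(\beta_n,z)$, and for every $(\beta,z)\in W$ there is $n$ with $\beta_n=\beta$ and $w_n\in[\eta^\beta_z]$.
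\end{quote}

In $V[G]$ the set $W$ is countable. So $[\psi^\alpha_y]$ is a countable intersection of sets in $\bigcup_{\beta<\alpha}\bS^0_{1+\beta}$, which gives (1). Enumerating each $X_\beta$ along the fibre of $\beta$ shows that $[\eta^\alpha_y]\neq\emptyset$.

Let $w\in[\eta^\alpha_y]$. For each $n$, the induction hypothesis shows that there is exactly one $z\in X_{\beta_n}$ with $w_n\in[\psi^{\beta_n}_z]$, and that for this $z$ we have $w_n\in[\eta^{\beta_n}_z]$ and $b_n=y(\beta_n,z)$. Hence $w\in[\psi^\alpha_y]$. If $y'(\beta,z)\ne y(\beta,z)$, then any $n$ with $\beta_n=\beta$ and $w_n\in[\eta^\beta_z]$ witnesses that $w\notin[\psi^\alpha_{y'}]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmLocal}(2)]
The covering also unravels the complement of $\hat A$, so we may assume that $A\notin\bS^0_{1+\alpha}$. By part (1), $A$ has a Borel code, and we use it to interpret $A$ in $V[G]$. The statement that $A$ is $\bS^0_{1+\alpha}$ is $\Sigma^1_2$ in codes for $A$ and $\alpha$. By Shoenfield's theorem, it remains false in $V[G]$.

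Let $U^1$ and $U^0$ be the sets of positions which, in $V$, accept and reject $\hat A$ respectively. They keep their meaning in $V[G]$, by the absoluteness of wellfoundedness. Indeed, the tree $U\setminus(U^0\cup U^1)$ is wellfounded. For $r\in U^1$, so is the tree of attempts to build $u\in[U_r]$ together with a witness to the $\Sigma^1_1$ statement $\pr(\pi(u))_\I\notin A$, and similarly for $r\in U^0$.

For $y\in X_\alpha$, let $\chi_y$ and $\zeta_y$ be codes for the following conditions on $x\in2^\N$:
\[
\chi_y:\quad x_\I\in A\leftrightarrow x_\II\in[\psi^\alpha_y],\qquad\qquad\zeta_y:\quad x_\II\in[\eta^\alpha_y].
\]
We work in $V[G]$. Player $\II$ can force $[\zeta_y]$ in $2^{<\N}$, because $[\eta^\alpha_y]$ is nonempty. Player $\I$ can force $[\chi_y]$ by Wadge's argument: otherwise Borel determinacy would give a strategy for $\II$ which continuously reduces $A$ to the complement of $[\psi^\alpha_y]$, and $A$ would be $\bS^0_{1+\alpha}$. By Lemma~\ref{LemCorrect}, Player $\I$ can force $D_\I(\chi_y)$ and Player $\II$ can force $D_\II(\zeta_y)$ in $U$. By \eqref{EqMeet} and Lemma~\ref{LemCodes},
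\begin{equation}\label{EqTest}
u\in D_\I(\chi_y)\cap D_\II(\zeta_{y'})\quad\Longrightarrow\quad\bigl(\pr(\pi(u))_\I\in A\iff y=y'\bigr).
\end{equation}

Let $R_y$ be the set of $r\in U^1$ such that, in the tree $U_r$, Player $\I$ can force $D_\I(\chi_y)$ and Player $\II$ can force $D_\II(\zeta_y)$.

Each $R_y$ is nonempty. To see this, play the two strategies obtained above against each other. The resulting branch passes through some $r\in U^0\cup U^1$, and $r\in U^1$ by \eqref{EqTest}. Both strategies are consistent with $r$, so $r\in R_y$.

The sets $R_y$ are pairwise disjoint. If $r\in R_y\cap R_{y'}$, play in $U_r$ a strategy for $\I$ forcing $D_\I(\chi_y)$ against a strategy for $\II$ forcing $D_\II(\zeta_{y'})$. Since $r\in U^1$, the resulting branch $u$ has $\pr(\pi(u))_\I\in A$. So $y=y'$ by \eqref{EqTest}.

Finally, the family $\langle R_y:y\in X_\alpha\rangle$ is defined in $V[G]$ from parameters in $V$, so it belongs to $V$ by homogeneity. Therefore, in $V$, we have $|U|\ge|X_\alpha|=\beth_{\alpha+1}$.
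\end{proof}

\section{Small Unravellings from Game Reflection}\label{SecUpper}

In this section we show that the lower bounds can fail. We allow games in which the player to move is any fixed function of the length of the position. The \emph{restriction} of a game to a set $E$ is obtained by allowing both players only moves in $E$.

\begin{definition}[Game reflection]
The principle $\GR$ says the following. Suppose we are given finitely many games, and in each of them a designated player who has no winning strategy. Then there is a set $E\supseteq\omega_1$ of size $\aleph_1$ such that the restriction of each game to $E$ is played on a pruned tree, and the designated player has no winning strategy in it.
\end{definition}

This is a form of K\"onig's principle \cite{Ko}. A proof of the next lemma is included in Appendix~\ref{AppKonig}.

\begin{lemma}[K\"onig]\label{LemGR}
If $\kappa$ is supercompact, then $\GR$ holds after forcing with $\Col(\omega_1,{<}\kappa)$.
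\end{lemma}

The main result of this section is:

\begin{theorem}\label{ThmShrink}
Assume $\GR$. If $X\subseteq\N^\N$ can be unravelled, then it is unravelled by a covering of size at most $\beth_2$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{ThmSmall} from Theorem~\ref{ThmShrink}]
The L\'evy collapse forces $\Diamond$ and $\beth_2=\aleph_2$. Part (1) follows from Lemma~\ref{LemGR} and Theorems~\ref{ThmShrink} and~\ref{ThmMartin}. Part (2) follows from Lemma~\ref{LemHull}(1) and Theorem~\ref{ThmLocal} with $\alpha=1$.
\end{proof}

From now on we assume $\GR$ and fix a covering $(U,\pi,\phi)$ of $T$ which unravels $X$. In the new covering, each player will begin by naming a goal which the opponent cannot achieve. They will then play in a small part of $U$ on which $X$ is decided and both goals remain out of reach. There are only $\beth_2$ goals to name.

Let $S$ be a subtree of $U$, or let $S=T$ with $\pi$ the identity. For $Z\subseteq\omega_1^\N\times\N^\N$, we define the game $\Gamma_P(S,Z)$. In round $n$, Player $Q$ announces an ordinal $e(n)<\omega_1$, and then the player whose turn it is in $S$ makes a move $u(n)$. Player $P$ wins if $(e,\pi(u))\in Z$.

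A strategy for $P$ in this game is the same thing as a family $\langle\Sigma_e:e\in\omega_1^\N\rangle$ of strategies for $P$ in $S$ such that $\Sigma_e\res n$ depends only on $e\res n$. We call $Z$ \emph{hard for $P$} if $P$ has no winning strategy in $\Gamma_P(T,Z)$. For example, the empty set is hard for both players.

\begin{lemma}\label{LemHard}
If $Z$ is hard for $P$, then $P$ has no winning strategy in $\Gamma_P(U,Z)$.
\end{lemma}
\begin{proof}
Suppose that $\langle\Sigma_e\rangle_e$ were one. By locality, $\langle\phi(\Sigma_e)\rangle_e$ is a strategy in $\Gamma_P(T,Z)$. By the lifting property, it is winning.
\end{proof}

\begin{lemma}\label{LemSubtree}
To each pair $(Z_\II,Z_\I)$, with $Z_P$ hard for $P$, we can assign a position $r\in U$ of length at least $2$ and a pruned subtree $S(Z_\II,Z_\I)\subseteq U_r$ of size at most $\aleph_1$, in such a way that:
\begin{enumerate}
\item $r$ decides $X$, and $r(0)$ depends only on $Z_\II$;
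\item neither player $P$ has a winning strategy in $\Gamma_P(S(Z_\II,Z_\I),Z_P)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Z$ be hard for $P$. Call a position of $\Gamma_P(U,Z)$ \emph{safe} if $P$ has no winning strategy from it. The initial position is safe by Lemma~\ref{LemHard}. From a safe position, every move of $P$ leads to a safe position, and so does some move of $Q$. We may therefore fix a strategy $\rho_{P,Z}$ for $Q$ which keeps the position safe.

Given $(Z_\II,Z_\I)$, we build a branch $u$ of $U$. The moves of $\I$ are made by $\rho_{\II,Z_\II}$ and the moves of $\II$ by $\rho_{\I,Z_\I}$, each strategy making its own announcements in its own game. Note that $u(0)$ depends only on $Z_\II$. Let $r$ be an initial segment of $u$ of length at least $2$ which decides $X$.

For each $P$, the position $r$ is safe in $\Gamma_P(U,Z_P)$ when it is accompanied by the announcements made by $\rho_{P,Z_P}$. Player $Q$ is free to make these announcements in $\Gamma_P(U_r,Z_P)$, so $P$ has no winning strategy in that game. Apply $\GR$ to these two games to obtain a set $E$, and let $S(Z_\II,Z_\I)=U_r\cap E^{<\N}$. Since $\omega_1\subseteq E$, the restricted games are exactly those in (2).
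\end{proof}

Let $U^\circ$ be the tree of finite initial segments of the sequences
\[
\bigl\langle(Z_\II,u(0)),\ (Z_\I,u(1)),\ u(2),\ u(3),\ \dots\bigr\rangle,
\]
where each $Z_P$ is hard for $P$ and $u\in[S(Z_\II,Z_\I)]$. Let $\pi^\circ$ erase the sets $Z_P$ and then apply $\pi$. By Lemma~\ref{LemSubtree}(1), Player $\I$ may name any set which is hard for $\II$, and Player $\II$ may answer with any set which is hard for $\I$. The first two moves decide $X$. Moreover $|U^\circ|\le\beth_2$, as $\omega_1^\N\times\N^\N$ has size $2^{\aleph_0}$.

It remains to translate strategies, which we do by means of one more game. Put $m=1$ if $P=\I$ and $m=2$ if $P=\II$. An \emph{opening} for $P$ is a set $s=\Sigma\res m$, where $\Sigma$ is a strategy for $P$ in $U^\circ$.

Given an opening $s$, the game $\Lambda(s)$ is played as follows. Player $Q$ reveals, one level at a time, a strategy $\Sigma$ for $P$ in $U^\circ$ with $\Sigma\res m=s$. In round $n$, Player $Q$ plays $\Sigma\res(n+1)$, and then the player whose turn it is in $T$ plays an integer $x(n)$. Player $P$ wins if $x\in\pi^\circ[\Sigma]$.

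\begin{lemma}\label{LemSimulate}
For every opening $s$ for $P$, Player $P$ has a winning strategy in $\Lambda(s)$.
\end{lemma}
\begin{proof}
Suppose not. By $\GR$, Player $P$ has no winning strategy in the restriction of $\Lambda(s)$ to some $E\supseteq\omega_1$ of size $\aleph_1$. In the restricted game, the revelations available to $Q$ in a given round form a nonempty set of size at most $\aleph_1$, which depends only on the earlier revelations. Enumerate each such set by $\omega_1$, with repetitions allowed. Every $e\in\omega_1^\N$ then determines a strategy $\Sigma_e$ for $P$ in $U^\circ$. We have $\Sigma_e\res m=s$, and $\Sigma_e\res n$ depends only on $e\res n$. Put
\[
Z=\{(e,x):x\in\pi^\circ[\Sigma_e]\}.
\]
A winning strategy for $P$ in $\Gamma_P(T,Z)$ would give one in the restricted game, by replacing each revelation with its least index. Hence $Z$ is hard for $P$.

So $Q$ may name $Z$ in $U^\circ$. Let $Q$ do so, and let the first move of $P$ be the one given by $s$. This produces a pair $(Z_\II,Z_\I)$ with $Z_P=Z$, and the pair does not depend on $e$. The part of $\Sigma_e$ above these two moves induces a strategy $\Sigma'_e$ for $P$ in $S(Z_\II,Z_\I)$. Here $\Sigma'_e\res n$ depends only on $e\res n$, and $\pi[\Sigma'_e]\subseteq\pi^\circ[\Sigma_e]$. Thus $\langle\Sigma'_e\rangle_e$ is a winning strategy for $P$ in $\Gamma_P(S(Z_\II,Z_\I),Z_P)$, contradicting Lemma~\ref{LemSubtree}(2).
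\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmShrink}]
Fix a winning strategy in each game $\Lambda(s)$. Given a strategy $\Sigma$ for $P$ in $U^\circ$, let $\phi^\circ(\Sigma)$ play in $T$ as the winning strategy for $\Lambda(\Sigma\res m)$ does when $\Sigma$ is revealed. The lifting property is then the winning condition of that game. If $n\ge m$, then $\phi^\circ(\Sigma)\res n$ depends only on $\Sigma\res n$. If $n<m$, then it involves no move of $P$. So $(U^\circ,\pi^\circ,\phi^\circ)$ is a covering of size at most $\beth_2$ which unravels $X$.
\end{proof}

\section{Unravelling in Higher-Order Arithmetic}\label{SecHOA}

The upper bound in Theorem~\ref{ThmAK} rests on lifting $\Pi^0_{1+\gamma+2}$ sets to $\Pi^0_3$ sets in a tree on $\Ps^\gamma(\N)$, which is done under the hypothesis $V=L$ \cite[\S4]{AK}. Under this hypothesis, neither the complexity of the lift nor the size of the tree can be lowered.

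\begin{corollary}
Assume $V=L$, let $1\le\gamma<\omega_1$, and let $A\subseteq 2^\N$ be $\bP^0_{1+\gamma+2}$ but not $\bS^0_{1+\gamma+2}$. Then $\hat A$ has no $\bD^0_3$ lift in a covering of size $\beth_\gamma$, and no $\bP^0_3$ lift in a covering of size less than $\beth_\gamma$.
\end{corollary}
\begin{proof}
By Theorem~\ref{ThmMain}, the least size of a covering which unravels $\hat A$ is $\beth_{\gamma+3}$. Suppose that a lift as in the statement exists. Unravel it by Lemma~\ref{LemSize} and compose the two coverings. In the first case we unravel $\hat A$ with size at most $\beth_{\gamma+2}$. In the second case, by $\mathsf{GCH}$, we unravel it with size at most $\beth_{\delta+3}$ for some $\delta<\gamma$. Both are impossible.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CorIntro}]
(1) Work in $L$, and let $H=H_{\aleph_{\gamma+1}}$. This is a model of $\ZFC^-+{}$``$\Ps^\gamma(\N)$ exists.'' It contains all reals, so it satisfies Borel determinacy for games on integers. If $U\in H$ is a tree, then all branches of $U$ and all strategies in $U$ belong to $H$. So a covering in the sense of $H$ is a covering in $L$, even if we allow $\phi$ to be a class of $H$, and its size is at most $\beth_\gamma$. By Theorem~\ref{ThmMain}, no such covering unravels $\hat A$ when $A\in\bP^0_{1+\gamma}\setminus\bS^0_{1+\gamma}$.

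(2) As in (1), being a covering is absolute for $V_{\omega+\omega}$. Every tree in $V_{\omega+\omega}$ has size less than $\beth_\omega$. So in $L$ some $\bP^0_\omega$ set is not unravelled in $V_{\omega+\omega}$. In the model of Theorem~\ref{ThmSmall}, every Borel set is unravelled by a covering whose moves can be renamed as sets of reals, and such a covering belongs to $V_{\omega+\omega}$.

(3) Start from a model of projective determinacy, and force $\mathsf{CH}$ without adding reals. Let $B\subseteq\omega_1$ code all the reals. Then $L[B]$ has the same reals as the original model, so it satisfies projective determinacy. If $A$ is $\bP^1_1$ and not Borel, then $\hat A$ is $\bP^1_1$, and it cannot be unravelled in $L[B]$ by Theorem~\ref{ThmMain}.
\end{proof}

Theorem~\ref{ThmSmall} shows that Theorem~\ref{ThmMain} needs some hypothesis, but we have not found the weakest one. In particular, we do not know whether its conclusion follows from the nonexistence of an inner model with a measurable cardinal. Nor do we know the consistency strength of the statement that all Borel sets are unravelled by coverings of size $\beth_2$.

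\appendix
\section{Appendix: Proofs of two results of Martin and K\"onig}

\subsection{The size of Martin's coverings}\label{AppMartin}

We use two facts from Martin's proof, for which see \cite[\S20.C]{Ke} or \cite[\S4]{AK}.
\begin{enumerate}
\item[(M1)] A closed subset of $[S]$ is unravelled by a $k$-covering $U$ of the following form. After a position $s$ of length $2k$, the next two moves are moves of $S$, each accompanied by a position or a subtree of $S_s$. Above these two moves, $U$ is a copy of a subtree of $S$.
\item[(M2)] If $S_{i+1}$ is a $(k+i)$-covering of $S_i$ for each $i$, then there is a tree $S_\infty\subseteq\bigcup_iS_i$ which is a $(k+i)$-covering of every $S_i$, with commuting projections.
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{LemSize}]
First consider countably many closed sets. We unravel the lift of the $i$th one by applying (M1) at level $k+i$. Inductively, the $i$th tree has size at most $2^\mu$, and its part above any position of length $2(k+i)$ has size at most $\mu$. By (M2), all the sets are unravelled by a $k$-covering of size at most $2^\mu$.

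We now argue by induction on $\alpha$, for all trees at once. The case $\alpha=0$ is trivial. Enlarge the family and assign ranks below $\alpha$ to its members, so that members of rank $0$ are closed and each member of positive rank is a countable intersection of complements of members of smaller rank. By induction on $\beta$, if a covering unravels all members of rank less than $\gamma$, then each member of rank $\gamma+\beta$ has a $\bP^0_{1+\beta}$ lift.

If $\alpha=\gamma+1$, we first unravel the members of rank less than $\gamma$, with size at most $\beth_\gamma(\mu)$. The remaining members then have closed lifts, and the first paragraph applies.

If $\alpha$ is a limit, choose $0=\gamma_0<\gamma_1<\cdots$ cofinal in $\alpha$, and write $\gamma_{i+1}=\gamma_i+\delta_i$. Put $S_0=S$. Suppose that $S_i$ has size at most $\beth_{\gamma_i}(\mu)$ and unravels the members of rank less than $\gamma_i$. The induction hypothesis for $\delta_i$ gives a $(k+i)$-covering $S_{i+1}$ of $S_i$, of size at most $\beth_{\gamma_{i+1}}(\mu)$, which unravels the members of rank less than $\gamma_{i+1}$. We conclude by (M2).

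Finally, let $X$ be $\bD^0_{1+\alpha}$ with $\alpha>0$. Both $X$ and its complement are countable unions of sets in $\bigcup_{\beta<\alpha}\bP^0_{1+\beta}$. Once these sets are unravelled, the lifts of $X$ and of its complement are both open.
\end{proof}

\subsection{Game reflection in the L\'evy collapse}\label{AppKonig}

\begin{proof}[Proof of Lemma~\ref{LemGR}]
Let $G\subseteq\Col(\omega_1,{<}\kappa)$ be generic, and let finitely many games be given in $V[G]$. Renaming the moves outside $\omega_1$, we may assume that all moves belong to an ordinal $\lambda\ge\kappa$. Let $j\colon V\to M$ witness that $\kappa$ is $\lambda$-supercompact. Let $H$ be generic over $V[G]$ for the countably closed forcing $\Col(\omega_1,[\kappa,j(\kappa)))$. Then $j$ extends to $j\colon V[G]\to M[G][H]$. In $M[G][H]$, the set $E=j[\lambda]$ includes $\omega_1$ and has size $\aleph_1$.

Consider one of the games. No new $\omega$-sequences of ordinals are added by $H$, so $j$ is an isomorphism between this game and the restriction of its image to $E$. In particular, the restricted tree is pruned.

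Suppose that the designated player had a winning strategy for the restriction in $M[G][H]$. That player would then have one for the original game in $V[G][H]$. Fix a name for it and a condition forcing it to be winning. In $V[G]$, the player can follow this name by deciding its moves along a descending sequence of conditions. A lower bound for the sequence forces that the resulting play follows the name, so the play is won. This gives a winning strategy in $V[G]$, contrary to hypothesis.

Thus $E$ witnesses the conclusion of $\GR$ for the images of the games. The lemma follows by elementarity.
\end{proof}

\end{document}
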